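\documentclass[letter]{jpsj2}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}
\title{Exact scaling laws of networks with self-growing weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abst{%
We determine rigorously the distributions of strength, degree and weight in the Tanaka--Aoyagi network with self-growing weight, uniformly in the reinforcement parameter and through all crossovers. The degree distribution has four power-law regimes. In addition to the predicted exponents $3/2$, $2$ and $3$, whose amplitudes we correct, there is a regime with exponent $5$. Both predicted power laws of the weight acquire logarithmic factors. At a fixed value of the parameter, the degree distribution converges to a random limit. The results extend to any power-law growth of the reinforcement rate.
}

\kword{%
Weighted scale-free network, accelerated growth, crossover, P\'olya urn, self-averaging
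}

\maketitle

Broad degree distributions occur in technological, biological and social networks, and growth with preferential attachment is their standard explanation \cite{AB}. Many measured distributions, however, bend from one power law to another. A well-known example is the web of words, whose exponents $3/2$ and $3$ Dorogovtsev and Mendes explained by adding links between old nodes at a rate proportional to time \cite{DM}.

When links are added so quickly, the same pair of nodes is chosen many times, and the number of repetitions is naturally read as a weight. Tanaka and Aoyagi proposed such a model for coauthorship and e-mail networks, with $ct$ reinforcements at time $t$ \cite{TA}, and later a version with tunable exponents \cite{TA2}. In ref.~\citen{TA}, a continuous approximation gives the exponents $3/2$ and $3$ for strength and weight, and $3/2$, $2$ and $3$ for degree. That approximation replaces the strength of each node by its mean, although the fluctuations are as large as the mean.

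Rigorous results are available for related models. Bloem-Reddy and Orbanz \cite{BO} and Alves, Ribeiro and Sanchis \cite{ARS} studied preferential attachment with increasingly rare node arrivals. They count links with multiplicity, so their degree is the strength of the present model. For graphs sampled independently from a fixed power-law distribution on the nodes, Janson \cite{Janson} showed that merging repeated links gives the degree exponent $2$ and a logarithmically growing mean degree. Xie and Zhou \cite{XZ} recently established exponent-two laws for range-renewal networks with regularly varying frequencies. These limit laws keep the parameters of the model fixed. They do not describe the crossovers at small $c$, which is the case fitted to coauthorship data. In this paper, we obtain the leading asymptotics of all three distributions, with their amplitudes, uniformly in $c$. The main results are eq.~\eqref{degree} for the degree and eq.~\eqref{weight} for the weight. They reveal a fourth degree exponent and logarithmic corrections to both weight laws, which to our knowledge have not been reported for this model.

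We first fix the notation. Nodes are labeled by their times of birth, and $w_{uv}$ is the weight between $u$ and $v$, equal to zero if there is no link. The strength of $u$ is $s_u=2w_{uu}+\sum_{v\ne u}w_{uv}$, and its degree $k_u$ is the number of $v\neq u$ with $w_{uv}>0$. At time $t$ we count
\begin{gather*}
N_{\rm str}(s)=\#\{u:s_u>s\},\qquad N_{\rm deg}(k)=\#\{u:k_u>k\},\\
M(w)=\#\{u<v:w_{uv}\ge w\}.
\end{gather*}
A distribution is said to have exponent $\gamma$ where its count decays with the power $1-\gamma$.

The growth rules contain a fixed exponent $\eta>0$, and $\eta=1$ is the model of ref.~\citen{TA}. Put $\alpha=1/(1+\eta)$. Node 1 is born with a loop of weight one. Rule 1: at step $n\ge2$, node $n$ is joined with weight one to an older node, chosen with probability proportional to strength. Rule 2: at step $n\ge1$, we then select
\[
\ell_n=\lfloor\alpha cn^{1+\eta}\rfloor-\lfloor\alpha c(n-1)^{1+\eta}\rfloor
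\]
ordered pairs, which is $cn^\eta$ on average. The pair $(i,j)$ has probability $s_is_j/S^2$, where $S$ is the total strength, and its selection raises $w_{ij}=w_{ji}$ by one. Strengths are updated after each pair. The seed, the rounding and the order of updates are left open in ref.~\citen{TA}, and our results refer to these conventions.

All limits are taken as $t\to\infty$ along arbitrary sequences, in which the thresholds $s,k,w$ and the parameter $c\in(0,c_0]$ may depend on $t$. Here $c_0$ is any fixed number. We may therefore pass to subsequences freely. We write $X\simeq Y$ if $X/Y\to1$ in probability, $X=o_P(Y)$ if $X/Y\to0$ in probability, and $X\ll Y$ if a deterministic ratio $X/Y$ tends to zero. Constants $C$ do not depend on $c$, $t$ or the thresholds. Constants $C'$ may also depend on the auxiliary small numbers $\varepsilon$ and $\delta$. A Bernoulli sum means a sum of independent indicator variables.

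The crossover time is $t_*=(\alpha c)^{-1/\eta}$, which is bounded away from zero. With $h(u)=1+(u/t_*)^\eta$, define
\[
\sigma=2uh,\qquad r=u^{1/2}h^{-1/(2\eta)},\qquad g=\sigma/r,\qquad A=g/r=2h^{1+1/\eta}.
\]
The total strength $S_n$ after step $n$ lies in $(\sigma(n)-2,\sigma(n)]$. For $\eta=1$ we have $t_*=2/c$, $g(u)^2=u(2+cu)^3/2$ and $A(u)=(2+cu)^2/2$. Direct calculation gives
\begin{gather}
r'=1/g,\quad g'=(\sigma'-1)/r,\quad A'=(\sigma'-2)/r^2,\quad r(\infty)=\sqrt{t_*},\label{ident}\\
a^{1/2}g(u)\le g(au)\le a^{1/\alpha}g(u)\qquad(a\ge1).\label{scale}
\end{gather}
Moreover, $g(u)=\sqrt{t_*}\,G(u/t_*)$, where
\begin{equation}
G(x)=2x^{1/2}(1+x^\eta)^{1+1/(2\eta)}\ge2\max(x^{1/2},x^{1/\alpha}),\label{G}
\end{equation}
with asymptotic equality as $x\to0$ and as $x\to\infty$. The rounding in Rule 2 is removed by summation by parts. If $\varphi>0$ is decreasing and $\varphi(n-1)\le(1+C/n)\varphi(n)$, then for $v\ge2$
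\begin{equation}
\sum_{n=v}^t2\ell_n\varphi(n)=[1+O(1/v)]\int_{v-1}^t(\sigma'-2)\varphi\,du+O(\varphi(v)).\label{sum}
\end{equation}

To make the selections independent, we compare the law $\mathbb P$ of the model with the law $\mathbb Q$ in which the first member of a pair gains its unit of strength before the second is drawn. With $n$ nodes present, the pair $(i,j)$ has the respective probabilities $P_{ij}=s_is_j/S^2$ and $Q_{ij}=s_i(s_j+\mathbf 1_{i=j})/[S(S+1)]$. We find
\begin{align*}
\sum_{i,j}\frac{P_{ij}^2}{Q_{ij}}&=\frac{S+1}{S}\Bigl(1-\frac1{S^2}\sum_i\frac{s_i^2}{s_i+1}\Bigr)\le1+\frac n{S^2},\\
\sum_{i,j}\frac{Q_{ij}^2}{P_{ij}}&=1+\frac{n-1}{(S+1)^2}\le 1+\frac n{S^2},
\end{align*}
where we used $s_i^2/(s_i+1)\ge s_i-1$ and $n\le S$. The numbers $n/S^2$ are deterministic. By eq.~\eqref{sum}, their sum over all selections is at most $C+C\int_0^\infty h'h^{-2}du\le C$. Both likelihood ratios are thus martingales with bounded second moments. The Cauchy--Schwarz inequality gives, for every event $E$ concerning the infinite history,
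\begin{equation}
\mathbb P(E)^2\le C\,\mathbb Q(E),\qquad \mathbb Q(E)^2\le C\,\mathbb P(E).\label{contig}
\end{equation}
It therefore suffices to prove our limit laws under $\mathbb Q$.

Under $\mathbb Q$, the ends of the links form a P\'olya urn in which color $v\ge2$ enters as ball number $S_{v-1}+2$. We use the representation theorem of ref.~\citen{BO}, \S1, which extends a construction of Berger \emph{et al.} \cite{BBCS}. It states that the urn can be generated from $\Psi_1=1$ and independent variables $\Psi_v\sim{\rm Beta}(1,S_{v-1}+1)$. Given these, all draws are independent, and a draw among $n$ nodes gives $u$ with probability $\Psi_u\prod_{v=u+1}^n(1-\Psi_v)$. Equivalently, take independent exponential variables $\xi_1,\xi_2,\dots$ of mean one, and put
\[
R_0=0,\qquad R_n=\exp\sum_{v=2}^n\frac{\xi_v}{S_{v-1}+1},\qquad x_n=R_n-R_{n-1}.
\]
Given $\xi=(\xi_v)$, a draw among $n$ nodes gives $u$ with probability $x_u/R_n$.

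There is a random number $Z>0$ such that
\begin{gather}
R_n=Zr(n)e^{\beta_n},\qquad x_n=Z\xi_ne^{\beta_n'}/g(n),\label{env}\\
\Delta_m:=\sup_{n\ge m}\Bigl(|\beta_n|+|\beta'_n|+\frac{1+\xi_n}n\Bigr),\qquad \mathbb E\Delta_m\le Cm^{-1/2}.\nonumber
\end{gather}
Indeed, $(\log r)'=1/\sigma$ and $S_{n-1}+1=\sigma(n)e^{O(1/n)}$, so the increments of $\log[R_n/r(n)]$ are $(\xi_n-1)/(S_{n-1}+1)+O(n^{-2})$. Their variances are $O(n^{-2})$, and Doob's inequality gives the limit $\log Z$ and the bound on $\beta_n$. Next, $\beta_n'=\beta_n+O((1+\xi_n)/n)$ for $n\ge2$, and $\beta_1'=\beta_1+\log[\sigma(1)/\xi_1]$. Finally, $\sup_{n\ge m}(\xi_n/n)^2\le\sum_{n\ge m}\xi_n^2/n^2$. Discarding an event of arbitrarily small probability, we may assume that $\Delta_1\le C$, and that $\Delta_m=o(1)$ along any given sequence $m\to\infty$. Upper bounds on expectations below refer to the remaining event.

Put $\mu_u=\xi_ug(t)/g(u)$. Given $\xi$, the variable $s_u-1$ is a Bernoulli sum for $u\ge2$. By eqs.~\eqref{ident}, \eqref{sum} and \eqref{env}, its mean is
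\begin{equation}
e^{O(\Delta_u)}\mu_u\,[1-g(u)/g(t)+O(1/u)].\label{smean}
\end{equation}
For $u<v$, the weight $w_{uv}$ is also a Bernoulli sum. Rule 1 contributes one term, of mean $b_{uv}=x_u/R_{v-1}$. Rule 2 contributes $\ell_n$ terms of mean $2x_ux_v/R_n^2\le\min(1/2,2\Delta_u)$ for each $v\le n\le t$. If $\lambda_{uv}$ denotes their total mean, the same equations give
\begin{equation}
b_{uv}\le\frac{C\xi_uA(v)}{g(u)g(v)},\qquad
\lambda_{uv}\le e^{O(\Delta_u)}\frac{\xi_u\xi_vA(t)}{g(u)g(v)}.\label{wmean}
\end{equation}
The second bound also holds for loops at $u=v\ge2$. Since $r(v)/\sqrt v$ decreases, $\sum_{v\le t}1/r(v)\le2t/r(t)$, and hence
\begin{equation}
\sum_{u<v\le t}b_{uv}\le C\mu_ut/\sigma(t).\label{births}
\end{equation}

Let us begin with the strength. We show that, for integers $s\ge1$,
\begin{equation}
N_{\rm str}(s)\simeq\mathcal N(s):=\int_0^t\Bigl(1-\frac{g(u)}{g(t)}\Bigr)^sdu
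\qquad\text{whenever }\mathcal N(s)\to\infty.\label{strength}
\end{equation}
Define $U$ by $g(U)=g(t)/s$. By eq.~\eqref{scale}, $\mathcal N(s)$ lies between $U/C$ and $CU$.

Suppose first that $s$ is fixed, and take two distinct nodes born after $\varepsilon t$. Each draw hits them with probability $o(1)$. By eq.~\eqref{smean} and the Poisson limit theorem, their values of $s_u-1$ are asymptotically independent Poisson variables with means $\xi_u[g(t)/g(u)-1]$, uniformly in the two nodes. Averaging over $\xi_u$ gives the probability $[1-g(u)/g(t)]^s$ for $s_u>s$. Chebyshev's inequality and $\varepsilon\to0$ prove eq.~\eqref{strength}.

Now let $s\to\infty$, allowing real values. Then $t/U\to\infty$ and $\mathcal N(s)\simeq\int_0^\infty e^{-g(u)/g(U)}du$. The events $\mu_u>(1\pm\varepsilon)s$ are independent for different $u$ and have probabilities $e^{-(1\pm\varepsilon)g(u)/g(U)}$. By eq.~\eqref{scale} and Chebyshev's inequality, $[1+O(\varepsilon)]\mathcal N(s)$ of them occur, with probability tending to one. Only $O(\varepsilon U)$ of these have $u\notin[\varepsilon U,U/\varepsilon]$ or $\xi_u>1/\varepsilon$. Consequently, a random set of nodes has size $\simeq\mathcal N(s)$ if, for every small $\varepsilon$,
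\begin{itemize}
\item[(a)] it contains all but $o_P(U)$ of the nodes $u\in[\varepsilon U,U/\varepsilon]$ with $\mu_u>(1+\varepsilon)s$ and $\xi_u\le1/\varepsilon$;
\item[(b)] it contains only $o_P(U)$ of the nodes $u\ge\varepsilon U$ with $\mu_u<(1-\varepsilon)s$.
\end{itemize}
Since $\sum_{u\ge\varepsilon U}\mathbb E(\mu_u/s)^3\le C'U$, condition (b) holds if each node in it belongs to the set with conditional probability $o(1)(\mu_u/s)^3$. We verify this by Chernoff's bound: a Bernoulli sum of mean $\lambda\le(1-\varepsilon)q$ exceeds $q\ge3$ with probability at most
\begin{equation}
(\lambda/q)^qe^{q-\lambda}\le Ce^{-\varepsilon^2q/2}(\lambda/q)^3.\label{chernoff}
\end{equation}
For the set $\{u:s_u>s\}$, eq.~\eqref{smean} and Chebyshev's inequality give (a), and eqs.~\eqref{smean} and \eqref{chernoff} give (b). This proves eq.~\eqref{strength}.

The crossover strength is $s_*=(t/t_*)^{1/\alpha}$. For $s\to\infty$, we have $U\gg t_*$ if $s\ll s_*$ and $U\ll t_*$ if $s\gg s_*$. Equation \eqref{G} and dominated convergence then yield
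\begin{equation}
\mathcal N(s)\simeq
\begin{cases}
\Gamma(1+\alpha)\,t\,s^{-\alpha}&(s\ll s_*)\\
g(t)^2/(2s^2)&(s\gg s_*).
\end{cases}\label{sregimes}
\end{equation}
For $\eta=1$, this confirms the exponents of refs.~\citen{DM} and \citen{TA}. The amplitudes in ref.~\citen{TA} must be multiplied by $\sqrt\pi/2$ and $2$, respectively.

We turn to the degree. As $n\to\infty$, the law of a draw tends to
\[
p_v=x_v/R_\infty=\xi_ve^{\beta_v'}/[\sqrt{t_*}\,g(v)].
\]
Counting distinct neighbors is thus related to the classical occupancy problem \cite{Karlin,GHP}, from which we borrow Poissonization. Define
\begin{equation}
K(s)=\int_0^\infty\frac{s\,dv}{s+\sqrt{t_*}\,g(v)}
\simeq\begin{cases}s&(s\ll t_*)\\ \kappa s^\alpha&(s\gg t_*),\end{cases}
\qquad\kappa=\frac{\pi\alpha(2t_*)^{1-\alpha}}{2\sin\pi\alpha}.\label{K}
\end{equation}
The two forms follow from $\int_0^\infty dv/g=\sqrt{t_*}$ and eq.~\eqref{G}. The ratio $K(s)/t_*$ depends only on $s/t_*$, and eq.~\eqref{scale} gives
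\begin{equation}
K(s)\le s,\qquad a^\alpha K(s)\le K(as)\le aK(s)\quad(a\ge1).\label{Kscale}
\end{equation}
Our result for the degree is
\begin{equation}
N_{\rm deg}(k)\simeq\mathcal N\bigl(K^{-1}(k)\bigr)\label{degree}
\end{equation}
whenever $k$ and the right-hand side both tend to infinity. To prove it, put $s=K^{-1}(k)$. We verify (a) and (b) for the set $\{u:k_u>k\}$, distinguishing two cases.

In the first case $s/t_*\to0$, so that $k\simeq s$. Condition (b) follows from $k_u\le s_u$. For a node in (a), eq.~\eqref{wmean} bounds the conditional mean of every $w_{uv}$ by $C'(1+\xi_v)s\rho_v$, where $\rho_v=1/[r(t)g(v)]$. Note that $\sum_{v\le n}\rho_v\le r(n)/r(t)$, $r(n)\le\sqrt n$ and $g(v)\ge2\sqrt v$. A Bernoulli sum $X$ of mean $\lambda$ satisfies $\mathbb E(X-1)_+\le\min(\lambda,\lambda^2)$, and $s_u-k_u=2w_{uu}+\sum_{v\ne u}(w_{uv}-1)_+$. Splitting the sum at $v=s$, we bound the mean of $s_u-k_u$ on the event $\xi_u\le1/\varepsilon$ by
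\begin{equation}
C's\rho_u+C'\sum_{v\le t}\min(s\rho_v,s^2\rho_v^2)\le C's^{3/2}/r(t).\label{loss}
\end{equation}
This is $o(s)$, because $r(t)^2\ge\min(t,t_*)/C$, $s\ll t_*$, and $s=g(t)/g(U)\ll\sqrt t$ when $t\le t_*$. Markov's inequality and the concentration of $s_u$ give (a).

In the second case $s/t_*$ is bounded away from zero, and constants may depend on this bound. Then $G(t/t_*)=sg(U)/\sqrt{t_*}\to\infty$, so $t/t_*\to\infty$ and $r(t)\simeq\sqrt{t_*}$. Equation \eqref{Kscale} gives $k\ge t_*^{1-\alpha}s^\alpha/C$. Since $t/\sigma(t)\le C[t_*/\sigma(t)]^{1-\alpha}$, it follows that
\begin{equation}
s\le Ck^{1/\alpha},\qquad
\frac{st}{k\sigma(t)}\le C\Bigl(\frac s{\sigma(t)}\Bigr)^{1-\alpha}=\frac{C}{[r(t)g(U)]^{1-\alpha}}\to0.\label{small}
\end{equation}

We now construct a coupling that is valid whenever $t/t_*\to\infty$. Given $\xi$, take a Poisson process of rate $\sigma(t)/2$ on $[0,\infty)$, and mark each point with two independent draws from $p=(p_v)$. Let each selection of Rule 2 at step $n$ take the next point whose marks are both at most $n$. This produces the correct law and uses $(R_\infty/R_n)^2$ points on average. For any fixed $a\in(0,1)$, eq.~\eqref{sum} shows that the steps $n\le at$ use on average at most $Ct_*A(at)\simeq Ca^{1+\eta}\sigma(t)$ points. In the later steps, $R_\infty/R_n\to1$ uniformly. Hence only $o_P(\sigma(t))$ points are skipped.

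The numbers of selections up to steps $\delta t$ and $t$ are asymptotic to $\delta^{1+\eta}\sigma(t)/2$ and $\sigma(t)/2$. With probability tending to one, these steps therefore finish before position $\delta$ and within $(1-\delta,1+\delta)$, respectively. The part $\tilde w_{uv}$ of the weight due to Rule 2 then satisfies, for all $u<v\le t$,
\begin{equation}
\mathbf 1_{v\le\delta t}\,Y_{uv}[\delta,1-\delta]\le\tilde w_{uv}\le Y_{uv}[0,1+\delta].\label{coupling}
\end{equation}
Here $Y_{uv}=Y_{vu}$ counts the points marked $\{u,v\}$. Given $\xi$, these are independent Poisson processes of rates $\sigma(t)p_up_v$, and they are independent of the draws of Rule 1.

Put $K_\xi(y)=\sum_v(1-e^{-yp_v})$. Then $K_\xi(as)\simeq K(as)$ for each fixed $a>0$. Indeed, without the factors $e^{\beta'_v}$, the terms are independent, lie in $[0,1]$, and have total mean $K(as)+O(1)$. Restoring these factors changes the first $\sqrt k$ terms by at most one each, and the others by a factor $1+o(1)$. Note also that $\sigma(t)p_u=[1+o(1)]\mu_u$ uniformly in $u\ge\varepsilon U$.

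Apply eq.~\eqref{coupling} with $\delta=\varepsilon/4$. For a node in (a), $k_u$ is at least a Bernoulli sum whose mean is at least
\[
K_\xi(y)-1-y\sum_{v>\delta t}p_v,\qquad y=(1+\varepsilon/4)s.
\]
The last sum has mean at most $C[1-r(\delta t-1)/\sqrt{t_*}]\le C't/\sigma(t)$, so the last term is $o_P(k)$ by eq.~\eqref{small}. Since $K(y)\ge(1+\varepsilon/4)^\alpha k$, Chebyshev's inequality gives (a).

For a node in (b), $k_u-1$ is at most the number of later nodes attached to $u$ by Rule 1, plus the number of $v\neq u$ with $Y_{uv}[0,1+\delta]>0$. This is a Bernoulli sum. By eqs.~\eqref{births} and \eqref{small}, its mean is at most $C\mu_u$ and at most $K_\xi((1-\varepsilon/2)s)+o(k)$. By eq.~\eqref{Kscale}, the latter falls short of $k$ by a fixed fraction, with probability tending to one. Equation \eqref{chernoff} then bounds the probability that the sum exceeds $k-1$ by $Ce^{-k/C'}(\mu_u/k)^3$. This is $o(1)(\mu_u/s)^3$, because $s\le Ck^{1/\alpha}$. Thus (b) holds, and eq.~\eqref{degree} is proved.

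Equations \eqref{sregimes} and \eqref{K} have different crossover points, so together they give four regimes. With $k_*=K(s_*)$, and in the range of eq.~\eqref{degree},
\begin{equation}
N_{\rm deg}(k)\simeq
\begin{cases}
\Gamma(1+\alpha)\,t\,k^{-\alpha}&(k\ll\min(t_*,k_*))\\
\tfrac12g(t)^2k^{-2}&(k_*\ll k\ll t_*)\\
\Gamma(1+\alpha)\,\kappa\,t\,k^{-1}&(t_*\ll k\ll k_*)\\
\tfrac12g(t)^2(\kappa/k)^{2/\alpha}&(k\gg\max(t_*,k_*)).
\end{cases}\label{four}
\end{equation}
The exponents are $1+\alpha$, $3$, $2$ and $3+2\eta$. For $\eta=1$, the following table compares $N_{\rm deg}(k)/t$ with the integrals of the densities predicted in ref.~\citen{TA}.
\begin{center}
\begin{tabular}{ccc}
\hline
exponent&eq.~\eqref{four}&continuous approximation\\
\hline
$3/2$&$(\sqrt\pi/2)\,k^{-1/2}$&$\sqrt{3/2}\,k^{-1/2}$\\
$3$&$(2+ct)^3/(4k^2)$&$9(ct)^3/(32k^2)$\\
$2$&$(\pi/4)\sqrt{\pi/c}\,k^{-1}$&$\sqrt{\pi/c}\,k^{-1}$\\
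$5$&$\pi^4ct^3/(64k^4)$&not given\\
\hline
\end{tabular}
\end{center}
The exponent $5$ holds for
\begin{equation}
\max(c^{-1},\,c^{1/2}t)\ll k\ll c^{1/4}t,\label{window}
\end{equation}
and this range exists exactly when $c\to0$ and $t\gg c^{-5/4}$. It concerns nodes born before $t_*$, whose strength has exponent $3$, once they have become so strong that their degree grows only as $s^{1/2}$. Both ingredients appear separately in ref.~\citen{TA}.

The proof also identifies the relation between degree and strength. The sets $\{u:s_u>s\}$ and $\{u:k_u>K(s)\}$ both satisfy (a) and (b), so they differ by $o_P(\mathcal N(s))$ nodes. In this sense $k=K(s)$, a curve that does not depend on $t$. For $\eta=1$, it passes from $k\simeq s$ to $k\simeq(\pi/2)\sqrt{s/c}$.

It remains to consider a fixed degree $k$. If $c\to0$, eq.~\eqref{loss} with $s=1$ shows that $k_u=s_u$ for all but $o_P(t)$ nodes, so $N_{\rm deg}(k)\simeq\mathcal N(k)$. If $c$ is fixed, eq.~\eqref{strength} shows that the fraction of nodes of strength $s$ tends to the Yule--Simon law $P(s)=\alpha\Gamma(1+\alpha)\Gamma(s)/\Gamma(s+1+\alpha)$, as in the model of ref.~\citen{ARS}. The fraction of nodes of degree $k$ then converges in probability to
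\begin{equation}
\Pi_k=\sum_{s\ge k}P(s)D_{s,k},\label{random}
\end{equation}
where $D_{s,k}$ is the probability, given $p$, that $s$ independent draws from $p$ take exactly $k$ values.

To see this, take distinct nodes $u,u'\ge\varepsilon t$. By eqs.~\eqref{wmean} and \eqref{births}, with probability $1-o(1)$ they have no loops, are not adjacent, and have not been chosen under Rule 1. Condition on $\xi$ and on which draws gave $u$ and which gave $u'$. On the above event, their $s_u+s_{u'}$ partners are independent. Each has the law $p$ conditioned on a set containing all $v<\varepsilon t$, and this law tends to $p$ in total variation. Hence the variables $X_u=\mathbf 1_{s_u=s}(\mathbf 1_{k_u=k}-D_{s,k})$ satisfy $\mathbb EX_uX_{u'}\to0$ uniformly, so that $\sum_uX_u=o_P(t)$. Since $\sum_sP(s)=1$, summation over $s$ gives eq.~\eqref{random}. By the strong law, $p_v=\lim_ts_v/S_t$ is a function of the history, so eq.~\eqref{contig} applies to this statement too.

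None of the $\Pi_k$ is deterministic. They are all positive, since every $p_v$ is positive. On the other hand, $-\log p_1=\sum_{v\ge2}\xi_v/(S_{v-1}+1)$ is a convergent series of independent exponential terms, and is arbitrarily small with positive probability. The same is then true of $\sum_{k\ge2}\Pi_k=1-\Pi_1\le1-\sum_sP(s)p_1^s$. By eq.~\eqref{contig}, this also holds under $\mathbb P$. Thus the strength distribution is self-averaging and the degree distribution is not. Janson asked the corresponding question for the Hollywood model (ref.~\citen{Janson}, Problem 9.7).

We finally treat the weight. From now on $A$ without an argument means $A(t)$. For an integer $w\ge1$, put $f(y)=[y/(1+y)]^w$ and $F(\lambda)=\mathbb Ef(\lambda\xi_1)$. A Poisson variable of mean $y\xi_2$ is, after averaging, at least $w$ with probability $f(y)$. Hence
\[
F(\lambda)={\rm Prob}(\gamma_w\le\lambda\xi_1\xi_2)\le\lambda/w,
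\]
where $\gamma_w$ is an independent gamma variable of shape $w$. Define
\[
I(a)=\int_1^\infty\!\!\int_1^\infty F\Bigl(\frac{aA}{g(u)g(v)}\Bigr)du\,dv,\qquad I=I(1).
\]
Our result for the weight is
\begin{equation}
M(w)\simeq I/2\qquad\text{whenever }A/w\to\infty.\label{weight}
\end{equation}
The hypothesis implies $t/t_*\to\infty$, and hence $A\simeq\sigma(t)/t_*\simeq2(t/t_*)^{1/\alpha}$.

We first show that neither the oldest nor the youngest nodes matter. Write $I=\int_1^\infty J(u)\,du$, where the inner integral $J$ is decreasing. Since $F(w)\ge1/C$ and $g(1)g(v)\le Cv^{1/\alpha}$, we have $J(1)\ge(A/w)^\alpha/C\to\infty$. For $u,v\ge1$, the inequality $h(u)h(v)\le h(1)h(uv)$ gives $g(u)g(v)\le g(1)g(uv)$. Therefore $J(u)\ge[J(1)-u]/u$, and integration up to $u=J(1)$ yields
\begin{equation}
I\ge J(1)[\log J(1)-1],\qquad\text{so that } J(1)=o(I).\label{strip}
\end{equation}
Strips of fixed width thus contribute $o(I)$. By monotonicity, the sum of the integrand over integers $u<v$ is asymptotic to $I/2$. The same statements hold for $I(a)$ with any fixed $a>0$. Rescaling $u$ by $a^2$ and using eq.~\eqref{scale}, we see that all limit points of $I(a)/I$ lie between $1$ and $a^2$.

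For the youngest nodes we claim that, for each fixed $\delta>0$,
\begin{equation}
\int_{\delta t}^\infty J(u)\,du=o(I),\label{tail}
\end{equation}
and likewise for $I(a)$. If $t_*$ is bounded, $F(\lambda)\le\lambda/w$ bounds the integral by $C't/w\le C'(A/w)^\alpha\le C'J(1)$. Suppose that $t_*\to\infty$, and let $F_1$ denote $F$ for $w=1$. The ratio $F(\lambda)/F_1(\lambda)$ is nondecreasing in $\lambda$, because it is the mean of $[y/(1+y)]^{w-1}$ under the density proportional to $e^{-y/\lambda}y/(1+y)$. Also $F_1(\lambda)\simeq\lambda$ as $\lambda\to0$. Fix $L>1$. Uniformly in $u\ge\delta t/L$ and $v\ge1$, the argument of $F$ is $O(1/r(t))=o(1)$ and $g(Lu)/g(u)\to L^{1+\eta}$. Thus $J(Lu)\le[1+o(1)]L^{-1-\eta}J(u)$, and the integral is at most $[1+o(1)]L^{-\eta}I$. Since $L$ is arbitrary, eq.~\eqref{tail} follows.

For the lower bound in eq.~\eqref{weight}, choose a fixed $m$ such that $\Delta_m\le\delta$ with probability at least $1-\delta$, and put $a=1-5\delta$. On this event, eq.~\eqref{coupling} and thinning show that, with probability tending to one,
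\[
M(w)\ge X:=\#\{m\le u<v\le\delta t:Y'_{uv}\ge w\}.
\]
Here the $Y'_{uv}$ are, given $\xi$, independent Poisson variables of means $aA\xi_u\xi_v/[g(u)g(v)]$. We define them for all $\xi$ and compute the moments of $X$ without restriction. Equations \eqref{strip} and \eqref{tail} give $\mathbb EX\simeq I(a)/2$. Disjoint pairs are independent, so
\[
{\rm Var}\,X\le\mathbb EX+\sum_u\mathbb E\bigl[H_u(\xi_u)^2\bigr],\qquad
H_u(y)=\sum_{v\ge1}f\Bigl(\frac{yA}{g(u)g(v)}\Bigr).
\]
Bounding this sum by an integral, and using eq.~\eqref{scale} and $f\le eF$, we obtain $H_u(y)\le C(1+y^2)J(1)$. Since $(1+y^2)e^{-y}\le Ce^{-y/2}$, the sum over $u$ is at most $CJ(1)\sum_u\mathbb EH_u(2\xi_u)\le CJ(1)I(2)=o(I^2)$. Hence $X\simeq I(a)/2$, and $\delta\to0$ gives $M(w)\ge[1-o_P(1)]I/2$.

For the upper bound, note that an indicator of mean $q\le1/2$ is stochastically dominated by a Poisson variable of mean $-\log(1-q)\le q(1+q)$. Fix $\varepsilon$, and take $m$ large. By eq.~\eqref{wmean}, for $\xi$ in an event $E$ of probability at least $1-\varepsilon$, the variable $\tilde w_{uv}$ is dominated by a Poisson variable $W$ of mean $y\xi_v$. Here $y=aA\xi_u/[g(u)g(v)]$, with $a=1+\varepsilon$ for $u\ge m$ and $a=C$ for $u<m$. Including Rule 1, the conditional probability of $w_{uv}\ge w$ is at most
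\[
{\rm Prob}(W\ge w)+Cy\,\frac{A(v)}A\,{\rm Prob}(W=w-1).
\]
Its average over $\xi_v$ is exactly $f(y)[1+CA(v)/A]$. By eqs.~\eqref{strip} and \eqref{tail}, the pairs with $u<m$ or $v>\delta t$ contribute $o(I)$ to the mean. The remaining pairs have $A(v)/A\le\delta^{1+\eta}+o(1)$. Letting $\delta\to0$, we obtain $\mathbb E[M(w)\mathbf 1_E]\le[(1+\varepsilon)^2+o(1)]I/2$. Markov's inequality, applied to the excess over the lower bound, completes the proof of eq.~\eqref{weight}.

To evaluate $I$, put $B=A/w$, $z=B/t_*$ and $\Theta=w\xi_1\xi_2/\gamma_w$. Then $I=\mathbb EV(B\Theta)$, where $V(B)$ is the area of $\{u,v\ge1:g(u)g(v)\le B\}$. For all $B>0$, eq.~\eqref{G} gives the two bounds
\begin{align*}
V(B)&\le2t_*^2\Bigl(\frac z2\Bigr)^\alpha\int_0^{(\sqrt z/2)^\alpha}\frac{dx}{G(x)^\alpha}
\le t_*^2\Bigl(\frac z4\Bigr)^\alpha(\alpha\log_+z+C),\\
V(B)&\le B^2+\frac{B^2}2\int_{B<v<B^2}\frac{dv}{g(v)^2}
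\le\frac{B^2}8\bigl[\log_+\min(B,1/z)+C\bigr],
\end{align*}
where $\log_+=\max(\log,0)$. The first integrates over the smaller coordinate, and the second over the larger one. The first is asymptotically exact as $z\to\infty$: restrict to $u,v\ge t_*/\varepsilon$, where $G(x)$ is close to $2x^{1/\alpha}$, and compute the area under the resulting hyperbola. The second is asymptotically exact as $z\to0$ and $B\to\infty$: restrict the larger coordinate to $[B,\varepsilon\min(B^2,t_*)]$, so that $g(u)g(v)$ is close to $4\sqrt{uv}$.

The variable $\log\Theta$ is tight uniformly in $w$. The moment of $\Theta$ of order $(1+\alpha)/2$ is uniformly bounded, and so is that of order $5/2$ if $w\ge3$. The two bounds therefore allow us to average the asymptotic forms over $\Theta$. Using $\mathbb E\Theta^a=w^a\Gamma(1+a)^2\Gamma(w-a)/\Gamma(w)$, we arrive at
\begin{equation}
M(w)\simeq
\begin{cases}
\dfrac\alpha4\Gamma(1+\alpha)^2(2t_*)^{1-\alpha}\,t\,\dfrac{\Gamma(w-\alpha)}{\Gamma(w)}\log\dfrac A{t_*w}&(w\ll A/t_*)\\[3mm]
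\dfrac{A^2}{4(w-1)(w-2)}\log\min\Bigl(\dfrac Aw,\dfrac{t_*w}A\Bigr)&(A/t_*\ll w\ll A,\ w\ge3).
\end{cases}\label{wregimes}
\end{equation}
For $\eta=1$, the exponents are the predicted $3/2$ and $3$, but each law carries a logarithm, and the crossover lies at $w$ of order $c^3t^2$. For fixed $c$, the ratio $M(w)/M(1)$ tends to $\Gamma(w-\alpha)/[\Gamma(1-\alpha)\Gamma(w)]$. This is the Sibuya law familiar from occupancy problems \cite{Karlin,GHP}, and it does not depend on $c$. In particular, the network with $\eta=1$ and fixed $c$ has
\[
M(1)\simeq\frac{\pi^{3/2}}{8\sqrt c}\,t\log t
\]
links, and asymptotically half of them have weight one.

These formulas indicate which regimes to expect in the application of ref.~\citen{TA}, although we have not derived finite-size error bounds. The coauthorship network was fitted there with $c=1.5\times10^{-4}$ and $t=100945$. For these values, the two ends of the range \eqref{window} are about $7\times10^3$ and $1.1\times10^4$. The range of the exponent $5$ has thus not yet opened at that size. The ratio of its ends grows with $t$ until it reaches $c^{-1/4}$ at $t=c^{-3/2}$. The same values give $A\approx150$ and $A/t_*\approx0.01$, so the second line of eq.~\eqref{wregimes} is the relevant weight law. For $c$ of order one, which was proposed for e-mail networks, eq.~\eqref{random} shows that the fractions of nodes of small degree vary between realizations however large the network is.

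In conclusion, we have derived the cumulative distributions of strength, degree and weight of the network with self-growing weight without the continuous approximation, uniformly in $c$ and for every $\eta>0$. The degree distribution is the composition of two crossovers, one in the strength distribution and one in the degree--strength relation. This produces four exponents, including the new value $3+2\eta$. The weight of a link is governed by the product of two broadly distributed node variables, which produces the logarithmic factors. The comparison \eqref{contig} with an urn may also be useful for other growing networks in which existing links are reinforced.

\end{document}
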